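# The largest commutative transformation semigroups: a short proof for every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulista determined the largest commutative semigroups of transformations of an $n$-element set when $n\le 6$, when there is exactly one idempotent, and when all elements are idempotent. We give short, self-contained proofs of these three theorems, including all cases of equality. The argument for $n\le 6$ works for every $n$ and so proves Paulista's conjecture: for $n\ge 7$, the largest commutative transformation semigroups have order $1+\max_t t^{n-t}$ and are null semigroups with an identity adjoined.

## 1. Results and previous work

Let $X$ be a set of $n\ge1$ points. Let $\mathcal T(X)$ be the monoid of all maps $X\to X$, written on the right, with identity map $1$. For $A\subseteq\mathcal T(X)$ and $x\in X$, write $xA=\{x\alpha:\alpha\in A\}$.

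For $z\in Y\subseteq X$, put

$$\Gamma(X,z)=\{\alpha\in\mathcal T(X): x\alpha\in\{x,z\}\text{ for all }x\in X\},$$

$$N(Y,z)=\{\alpha\in\mathcal T(X): X\alpha\subseteq Y,\ Y\alpha=\{z\}\}.$$

Both are commutative semigroups. The first is isomorphic to the subsets of $X\setminus\{z\}$ under union, so it consists of $2^{n-1}$ idempotents. The second is null: every product of two elements is the constant map with value $z$. Its order is $t^{n-t}$, where $t=|Y|$.

Define

$$\xi(n)=\max_{1\le t\le n}t^{n-t},\qquad 
f(n)=\begin{cases}2^{n-1}&\text{if }n\le6,\\ \xi(n)+1&\text{if }n\ge7,\end{cases}$$

where $t$ ranges over integers. Let $\tau(n)$ be the largest $t$ attaining the maximum.

In the following three theorems, $S$ is a commutative subsemigroup of $\mathcal T(X)$.

**Theorem 1.** *We have $|S|\le f(n)$. Equality holds exactly in the following cases:*

- *$n\le6$ and $S=\Gamma(X,z)$ for some $z$;*
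- *$n=2$ and $S$ is the symmetric group;*
- *$n\ge7$ and $S=N(Y,z)\cup\{1\}$ for some $z\in Y\subseteq X$ with $|Y|=\tau(n)$.*

**Theorem 2.** *If $S$ has exactly one idempotent, then $|S|\le n$ for $n\le4$, and $|S|\le\xi(n)$ for $n\ge5$. Equality holds exactly in the following cases:*

- *$n\le4$ and $S$ is a permutation group of order $n$, and thus is cyclic or isomorphic to $C_2\times C_2$;*
- *$n\ge4$ and $S=N(Y,z)$ for some $z\in Y\subseteq X$ with $|Y|=\tau(n)$.*

**Theorem 3.** *If $S$ consists of idempotents, then $|S|\le2^{n-1}$. Equality holds exactly when $S=\Gamma(X,z)$ for some $z$.*

The listed semigroups have the stated orders. So only the upper bounds and the completeness of the lists need proof.

### Previously known results

The study of how many self-maps of a finite set can commute goes back at least to Hedrlín [6]. Burns and Goldsmith [1] determined the largest abelian permutation groups. Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson [3] showed that the largest null subsemigroups of $\mathcal T(X)$ have order $\xi(n)$, and classified them. Cain, Malheiro and Paulista [2] extended this to commutative nilpotent semigroups, by encoding a semigroup as a labelled tree and rearranging the tree.

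The strongest previous results we know are due to Paulista [7].

- Theorem 1 for $n\le6$, together with the lower bound for $n\ge7$, is [7, Theorem 5.10]. Its proof is a long case analysis, with separate lemmas for $n=4,5,6$.
- Theorem 2 is [7, Theorem 4.22]. Its proof elaborates the tree method of [2] and uses the classifications in [1] and [3].
- Theorem 3 is [7, Theorem 3.5].

Theorem 1 for $n\ge7$ is stated as [7, Conjecture 7.5]. We know of no earlier proof of it, and of no other proofs of the three results above.

### What is new

We derive all three theorems from two short lemmas, without trees or any earlier classification. The main step is a dichotomy. A commutative submonoid of $\mathcal T(X)$ either has at most $\xi(n)+1$ elements, or restricts at most two-to-one to an invariant set of $n-1$ points. This replaces the case analysis for $n\le6$ and also proves the conjecture. As a consequence, we solve Problems 7.1–7.4 of [7].

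Two ingredients are borrowed. Counting maps by their values on a minimal generating set is the analogue for sets of the module-theoretic approach to Schur's theorem on commuting matrices; see Gustafson [5] and Cowsik [4]. Induction by deleting one point is used in [7], and our proof of Theorem 3 is a shortened form of the proof there.

## 2. Preliminaries

### Arithmetic

For $n=1,\dots,7$, the values of $\xi(n)$ are $1,1,2,4,9,27,81$. We need two facts.

**(A1)** *For $n\ge4$, the only maximizer of $t^{n-t}$ is $\tau(n)$, and $2\le\tau(n)\le n-2$. For $n\ge5$, we have $\tau(n)\ge3$ and $\xi(n)>n$.*

Indeed, for $n\ge4$ the choices $t=1,n-1,n$ give at most $n-1<2^{n-2}$. For $n\ge5$ we have $n<2^{n-2}<3^{n-3}$. Finally, $(n-t)\log t$ is strictly concave, so two maximizers would be consecutive integers. These are coprime, so they cannot have the common power $\xi(n)>1$.

**(A2)** *For $3\le n\le6$, we have $\xi(n)+1<f(n)=2f(n-1)$. For $n\ge7$, we have $2f(n-1)<f(n)=\xi(n)+1$.*

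For $n\le7$ this follows from the listed values. For $n\ge8$,
$$\xi(n)\ge\tau(n-1)\,\xi(n-1)\ge3\xi(n-1)>2f(n-1).$$

### Generating sets

Let $M$ be a commutative subsemigroup of $\mathcal T(X)$ containing $1$. If $\alpha,\beta,\gamma\in M$ and $x\alpha=x\beta$, then $x\gamma\alpha=x\alpha\gamma=x\beta\gamma=x\gamma\beta$. This proves:

**(P1)** *Elements of $M$ that agree at $x$ agree on $xM$. In particular, an element of $M$ that fixes $x$ fixes $xM$ pointwise.*

Choose an inclusion-minimal set $B\subseteq X$ with $\bigcup_{b\in B}bM=X$, and put
$$Y=X\setminus B,\qquad t=|Y|.$$
We use this notation in all three proofs. By (P1), an element of $M$ is determined by its values on $B$. We also have:

**(P2)** *$bM\subseteq Y\cup\{b\}$ for every $b\in B$.*

Indeed, if another point $c\in B$ lay in $bM$, then $cM\subseteq bM$, and $c$ could be omitted from $B$.

**Lemma 4 (counting).** *Let $A\subseteq M$ satisfy $|bA|\le t$ for all $b\in B$. Then $|A|\le\xi(n)$. If $n\ge4$ and $|A|=\xi(n)$, then the following hold.*

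*(a) We have $t=\tau(n)$, $|B|\ge2$, and $|bA|=t$ for all $b\in B$. For every choice of points $x_b\in bA$, some $\alpha\in A$ satisfies $b\alpha=x_b$ for all $b\in B$.*

*(b) For distinct $b,c\in B$, all elements of $A$ agree on $bA\cap cA$.*

*(c) If $bA=Y$ for all $b\in B$, then $A=N(Y,z)$ for some $z\in Y$.*

*Proof.* Restriction to $B$ embeds $A$ in $\prod_{b\in B}bA$, so
$$|A|\le\prod_{b\in B}|bA|\le t^{n-t}\le\xi(n).$$
Equality throughout, together with (A1), gives (a).

For (b), let $\alpha,\beta\in A$. By (a), some $\gamma\in A$ agrees with $\alpha$ at $b$ and with $\beta$ at $c$. By (P1), the three maps agree on $bM\cap cM$.

For (c), all elements of $A$ agree on $Y$, by (b). Fix $b\in B$ and $\alpha\in A$, and put $z=b\alpha^2$. For every $\beta\in A$,
$$(b\beta)\alpha=(b\alpha)\beta=(b\alpha)\alpha=z.$$
Since $b\beta$ runs through $Y$, the map $\alpha$ sends all of $Y$ to $z$, and hence so does every element of $A$. For each $c\in B$ we have $Y\subseteq cM$, so $z\in cM\subseteq Y\cup\{c\}$. As $|B|\ge2$, it follows that $z\in Y$. Thus $A\subseteq N(Y,z)$, and both sets have $t^{n-t}$ elements. ∎

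### Deleting a point

Let $n\ge2$. Call $b\in X$ *removable* if $X'=X\setminus\{b\}$ is $M$-invariant, and any two elements of $M$ that move $b$ and agree on $X'$ are equal. The restrictions of the elements of $M$ to $X'$ then form a commutative submonoid $M'$ of $\mathcal T(X')$.

**Lemma 5 (deletion).** *If $b$ is removable, then $|M|\le2|M'|$. If equality holds, then $M'$ has a common fixed point. If in addition $M'=\Gamma(X',z)$, then $M=\Gamma(X,z)$.*

*Proof.* Each element of $M'$ has at most one extension in $M$ that fixes $b$, and at most one that moves $b$. This gives the bound.

If equality holds, both extensions always exist. So $bM\setminus\{b\}$ is nonempty. By (P1), applied to the extensions fixing $b$, it consists of common fixed points of $M'$. If $M'=\Gamma(X',z)$, the only such point is $z$, so $bM=\{b,z\}$. Then $M\subseteq\Gamma(X,z)$, and both sets have $2^{n-1}$ elements. ∎

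## 3. Proof of Theorem 1

Adjoining $1$ preserves commutativity, so it suffices to treat the case where $S=M$ contains $1$. We use induction on $n$.

The case $n=1$ is trivial. For $n=2$, no two of the three non-identity maps commute, which gives the result. Let $n\ge3$ and put $A=M\setminus\{1\}$.

**Case 1: some $\varepsilon\in A$ fixes $Y$ pointwise.**

As $\varepsilon\ne1$, it moves some $b\in B$. We claim that $b$ is removable.

For $y\in Y$ and $\alpha\in M$, the point $y\alpha$ is fixed by $\varepsilon$, by (P1), so $y\alpha\ne b$. By (P2), no point of $B\setminus\{b\}$ is sent to $b$ either. Thus $X'=X\setminus\{b\}$ is invariant. If $\alpha\in M$ moves $b$, then $b\alpha\in Y$, so
$$b\alpha=(b\alpha)\varepsilon=(b\varepsilon)\alpha.$$
Since $b\varepsilon\in X'$, this value is determined by the restriction of $\alpha$ to $X'$. The claim follows.

By Lemma 5, induction and (A2),
$$|M|\le2|M'|\le2f(n-1)\le f(n).$$
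If $|M|=f(n)$, then $n\le6$, $|M'|=f(n-1)$, and $M'$ has a common fixed point. In particular, $M'$ is not the symmetric group on two points. By induction, $M'=\Gamma(X',z)$ for some $z$, and Lemma 5 gives $M=\Gamma(X,z)$.

**Case 2: no element of $A$ fixes $Y$ pointwise.**

If $bA=Y\cup\{b\}$ for some $b\in B$, then some element of $A$ fixes $b$. By (P1) it fixes $Y$ pointwise, a contradiction. So (P2) gives $|bA|\le t$ for all $b\in B$. By Lemma 4 and (A2),
$$|M|=|A|+1\le\xi(n)+1\le f(n).$$

Suppose that $|M|=f(n)$. Then $n\ge7$ and $|A|=\xi(n)$, so Lemma 4(a)–(c) apply and $t=\tau(n)\ge3$. If every $c\in B$ belonged to $cA$, then (a) would give an element of $A$ fixing $B$ pointwise, contrary to $1\notin A$. Hence $cA=Y$ for some $c\in B$.

Suppose that $bA\ne Y$ for some $b\in B$. Then $b\ne c$ and $b\in bA$, and $bA\cap cA$ has $t-1\ge2$ points. Choose two distinct ones and write them as $c\alpha$ and $c\beta$, with $\alpha,\beta\in A$. An element of $A$ that fixes $b$ fixes both points, by (P1). By (b), every element of $A$ fixes both. But then
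$$c\alpha=(c\alpha)\beta=(c\beta)\alpha=c\beta,$$
a contradiction.

Thus $bA=Y$ for all $b\in B$, and (c) gives $M=N(Y,z)\cup\{1\}$. ∎

## 4. Proof of Theorem 2

Let $e$ be the unique idempotent of $S$, and put $M=S\cup\{1\}$. By finiteness, every element of $S$ has a positive power equal to $e$. We first show:

**(∗)** *If $b\in B$ and $b\in bS$, then $be=b$, and $bM\cap cM=\varnothing$ for all $c\in B\setminus\{b\}$.*

Some element of $S$ fixes $b$, hence so does its power $e$. Therefore each $\beta\in M$ satisfies $b\beta^m=b$ for some $m\ge1$. If $b\beta\in cM$, it follows that $b\in cM$, contrary to (P2). This proves (∗).

In particular, if $b\in bS$ for every $b\in B$, then $e$ fixes $B$ pointwise. In that case $e=1$, and $S$ is a permutation group.

By (P2), there are two cases.

**Case 1: $bS=Y\cup\{b\}$ for some $b\in B$.**

By (∗) and (P2), $cS=\{c\}$ for all other $c\in B$. So $S$ is a permutation group whose elements are determined by their values at $b$, and $|S|\le n$. For $n\ge5$, this is less than $\xi(n)$ by (A1). The theorem therefore holds in this case.

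**Case 2: $|bS|\le t$ for all $b\in B$.**

Here $t\ge1$, so $n\ge2$. Lemma 4 gives $|S|\le\xi(n)$. As $\xi(2)<2$, $\xi(3)<3$ and $\xi(4)=4$, the required bound follows.

Suppose that the bound is attained. Then $n\ge4$ and $|S|=\xi(n)$, so Lemma 4(a)–(c) apply with $A=S$. If $bS=Y$ for all $b\in B$, then $S=N(Y,z)$ with $|Y|=\tau(n)$.

Otherwise $b\in bS$ for some $b\in B$. Choose $c\in B\setminus\{b\}$. By (∗), the sets $bS$ and $cS$ are disjoint $t$-element subsets of $Y\cup\{b,c\}$, so $2t\le t+2$. By (A1), this forces $t=2$ and $n=4$. Hence $B=\{b,c\}$ and $bS\cup cS=X$. Since $c\notin bS$, we have $c\in cS$. Thus $S$ is a permutation group of order $4$. ∎

## 5. Proof of Theorem 3

Again we may assume that $S=M$ contains $1$. We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $b\in B$. We show that $b$ is removable.

Suppose that $x\alpha=b$, with $\alpha\in M$. Write $x=c\beta$, with $c\in B$ and $\beta\in M$. Then $b=c\beta\alpha$, so $c=b$ by (P2). Since $\beta\alpha\beta=\beta\alpha$,
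$$x=b\beta=(b\beta\alpha)\beta=b\beta\alpha=b.$$
Thus $X'=X\setminus\{b\}$ is invariant. If $\alpha,\beta\in M$ move $b$ and agree on $X'$, then
$$b\alpha=(b\alpha)\alpha=(b\alpha)\beta=(b\beta)\alpha=(b\beta)\beta=b\beta,$$
so $\alpha=\beta$.

The monoid $M'$ consists of idempotents, so Lemma 5 and induction give $|M|\le2|M'|\le2^{n-1}$. Equality forces $M'=\Gamma(X',z)$ for some $z$, and then $M=\Gamma(X,z)$. ∎

## 6. Partial transformations and commuting graphs

Let $\mathcal P(X)$ be the monoid of partial maps of $X$, and let $E$ be the set of restrictions of $1$ to subsets of $X$. For $C\subseteq X$, let $\Omega(C)$ be the set of partial maps with domain contained in $X\setminus C$ and image contained in $C$.

**Corollary 6.** *Let $C$ range over the subsets of $X$ of size $\tau(n+1)-1$.*

1. *The largest commutative subsemigroups of $\mathcal P(X)$ have order $f(n+1)$. For $n\le5$ the only one is $E$. For $n\ge6$ they are the monoids $\Omega(C)\cup\{1\}$.*
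2. *For $n\ge3$, the largest ones with a unique idempotent are the semigroups $\Omega(C)$, of order $\xi(n+1)$.*
3. *The unique largest one consisting of idempotents is $E$, of order $2^n$.*

*Proof.* Adjoin a point $\infty$ to $X$, and replace undefined values by $\infty$. This identifies $\mathcal P(X)$ with the monoid of maps in $\mathcal T(X\cup\{\infty\})$ that fix $\infty$. It remains to see which extremal semigroups of Theorems 1–3 fix $\infty$.

A group of order $2$ on two points, or of order $4$ on four points, has no common fixed point, by Lagrange's theorem. In each of the other relevant extremal semigroups, $z$ is the only common fixed point. Taking $z=\infty$ gives $\Gamma(X\cup\{\infty\},\infty)=E$ and $N(C\cup\{\infty\},\infty)=\Omega(C)$. ∎

The *commuting graph* of a semigroup has the non-central elements as vertices, with distinct vertices adjacent when they commute.

**Corollary 7.** *For $n\ge2$, the commuting graphs of $\mathcal T(X)$ and $\mathcal P(X)$ have clique numbers $f(n)-1$ and $f(n+1)-2$, respectively.*

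*Proof.* A largest set of pairwise commuting elements is a subsemigroup and contains the centre. The centres of $\mathcal T(X)$ and $\mathcal P(X)$ are $\{1\}$ and $\{\varnothing,1\}$, as one sees by commuting with the constant maps. Apply Theorem 1 and Corollary 6. ∎
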